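\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A short proof that Grigorchuk groups embed in topological full groups of minimal subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Matte Bon's theorem that each Grigorchuk group $G_\omega$ is a subgroup of the topological full group of a minimal subshift. It needs no recursive description of Schreier graphs and no case distinction on $\omega$. Minimality of the subshift comes from the fact that a permutation of a finite set has finite order. We also recover the embedding of $G_\omega$ in a finitely generated simple group with the Liouville property.
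\end{abstract}

\section{Introduction}

A \emph{Cantor minimal system} is a pair $(X,\varphi)$, where $\varphi$ is a homeomorphism of a Cantor set $X$ all of whose orbits are dense. Its \emph{topological full group} $[[\varphi]]$, studied by Giordano, Putnam and Skau \cite{GPS}, consists of the homeomorphisms of the form $x\mapsto\varphi^{n(x)}(x)$ with $n:X\to\Z$ continuous. By a \emph{minimal subshift} we mean a Cantor minimal system in which $X$ is a closed subset of $\A^\Z$, for a finite alphabet $\A$, and $\varphi$ is the shift, $(\varphi x)(k)=x(k+1)$. In particular $X$ is required to be infinite.

The \emph{Grigorchuk groups} $G_\omega$ form a family of groups of automorphisms of the binary rooted tree, indexed by sequences $\omega\in\{\mathbf{0,1,2}\}^{\N_+}$. Their definition is recalled in Section \ref{S: groups}. The purpose of this note is to give a simpler proof of the following result.

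\begin{thm}[Matte Bon \cite{MB15}]\label{main}
Let $\omega\in\{\mathbf{0,1,2}\}^{\N_+}$ be arbitrary. Then $G_\omega$ is isomorphic to a subgroup of $[[\varphi]]$ for some minimal subshift $(X,\varphi)$.
\end{thm}

As observed in \cite{MB15}, the theorem and the properties of $G_\omega$ established in \cite{Gri} show that such full groups can contain groups of intermediate growth, finitely generated infinite torsion groups, and residually finite groups that are not elementary amenable.

\medskip

The proof in \cite{MB15} uses the Gray code to obtain a recursive description of a one-ended Schreier graph of $G_\omega$. From this description it derives uniform recurrence and aperiodicity, and it then transfers relations between the graph and the subshift by comparing finite patterns. Eventually constant sequences $\omega$ are handled by a separate argument, based on the structure of the corresponding groups. Nekrashevych \cite{Nek18} extended the embedding to all \emph{fragmentations} of minimal actions of the infinite dihedral group. In his approach, recurrence of the orbital graphs follows from minimality of the action and compactness, applied at a regular point provided by Baire's theorem.

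Our proof uses the strings with finitely many digits $1$. They form a two-sided line on which $G_\omega$ acts faithfully, and the way a generator moves along this line is governed by the position $\mu$ of the first digit $0$. Moving two steps along the line amounts to applying a tree automorphism, which has finite order on each level. So $\mu$ is a Toeplitz sequence, and this is all we need to know about it. We code $\mu$ by finitely many letters, choosing the code by a counting argument so that the result is never periodic. The action on the line then extends by continuity to the orbit closure. The price is that our subshift is less explicit than the one in \cite{MB15}.

\medskip

Several ingredients come from earlier work. The idea of letting each generator move the origin of a labelled line is from \cite{MB15}; see also \cite{GLN} for the first Grigorchuk group and \cite[Section 2]{Nek25} for groups of permutations of $\Z$ defined by sequences. Viewing $G_\omega$ as a fragmentation of a dihedral group, whose orbits are lines, is due to Nekrashevych \cite{Nek18}. That the subshifts attached to Grigorchuk groups are of Toeplitz type is known from their explicit descriptions, see Vorobets \cite{Vor} and Sell \cite{Sell}. Toeplitz sequences and their minimality go back to Jacobs and Keane \cite{JK}, and Lemma \ref{L: Toeplitz} is an instance of their standard construction by reading a function along an orbit of an odometer, see \cite{Dow}. Passing to an extension of an aperiodic system preserves embeddings in the full group, as shown by Grigorchuk and Vorobets \cite{GV}, who use this to embed $G_{\mathbf{0101}\cdots}$ in the full group of the Thue--Morse subshift. Our extra coordinate is in the same spirit. The contribution of this note is the shorter route, and no result of these papers is used in the proof of Theorem \ref{main}.

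\medskip

Section \ref{S: groups} realizes $G_\omega$ as a group of permutations of $\Z$, and Section \ref{S: subshift} completes the proof of Theorem \ref{main}. Section \ref{S: Liouville}, which is not needed for that theorem, recovers the further embedding results of \cite{MB15}.

\section{Grigorchuk groups and their action on a line}\label{S: groups}

\subsection{Grigorchuk groups}

The vertices of the binary rooted tree are the finite words over $\{0,1\}$. Automorphisms of the tree also act on infinite binary strings, and the first $n$ digits of the image of a string depend only on its first $n$ digits.

If a finite or infinite string $\xi$ contains a $0$, let $m(\xi)\geq 1$ be the position of its first $0$. Define two involutive automorphisms of the tree:
\begin{itemize}
\item $a$ flips the first digit;
\item $t$ flips the digit in position $m(\xi)+1$, and fixes $\xi$ if there is no such digit.
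\end{itemize}
Fix $\omega\in\{\mathbf{0,1,2}\}^{\N_+}$. The group $G_\omega$ is generated by $a$ and three further automorphisms $b_\omega,c_\omega,d_\omega$, to which we assign the symbols $i_{b_\omega}=\mathbf{2}$, $i_{c_\omega}=\mathbf{1}$, $i_{d_\omega}=\mathbf{0}$. Each $s\in\{b_\omega,c_\omega,d_\omega\}$ fixes the strings containing no $0$, and acts on the others by
\begin{equation}\label{E: generators}
s\xi=\begin{cases}\xi&\text{if }\omega(m(\xi))=i_s,\\ t\xi&\text{otherwise.}\end{cases}
\end{equation}
This is the usual recursive definition, written out. Since $m(t\xi)=m(\xi)$, every generator has trivial square.

\subsection{The line}

Let $E$ be the set of infinite binary strings with finitely many digits $1$. It is invariant under $a$, $t$ and $G_\omega$. Every vertex of the tree is a prefix of an element of $E$, so $G_\omega$ acts faithfully on $E$.

\begin{lemma}\label{L: line}
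There is a bijection $k\mapsto\xi_k$ from $\Z$ to $E$ such that $a\xi_{2j}=\xi_{2j+1}$ and $t\xi_{2j+1}=\xi_{2j+2}$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
Join each $\xi\in E$ to $a\xi$ and to $t\xi$, which are two distinct strings different from $\xi$. We show by induction on $n\geq1$ that two elements of $E$ which agree after position $n$ are connected. For $n=1$ they are equal or exchanged by $a$. For the inductive step, write them as $vx\zeta$ and $wy\zeta$, with $v,w\in\{0,1\}^n$ and $x,y\in\{0,1\}$. By induction they are connected to $1^{n-1}0x\zeta$ and $1^{n-1}0y\zeta$ respectively, and these two strings are equal or exchanged by $t$.

Any two elements of $E$ agree from some position on, so the graph is connected. It is infinite, and each vertex lies on one $a$-edge and one $t$-edge. Hence it is a two-sided infinite path along which $a$ and $t$ alternate.
\end{proof}

Put $\mu(k)=m(\xi_k)$ and identify $E$ with $\Z$ by Lemma \ref{L: line}. Then $G_\omega$ becomes a group of permutations of $\Z$, and by \eqref{E: generators} its generators $a$ and $s\in\{b_\omega,c_\omega,d_\omega\}$ are given by
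\begin{equation}\label{E: action}
a(k)=k+(-1)^k,\qquad
s(k)=\begin{cases}k&\text{if }\omega(\mu(k))=i_s,\\ k-(-1)^k&\text{otherwise.}\end{cases}
\end{equation}

A sequence $x$ indexed by $\Z$, with values in any set, is called \emph{Toeplitz} if for each $k$ there is $p\geq1$ such that $x$ is constant on $k+p\Z$.

\begin{lemma}\label{L: Toeplitz}
The sequence $\mu$ is Toeplitz.
\end{lemma}

\begin{proof}
Fix $k$ and let $n=\mu(k)$. Let $g=ta$ if $k$ is even and $g=at$ if $k$ is odd, so that $\xi_{k+2j}=g^j\xi_k$ for all $j\in\Z$. Some power $g^q$, with $q\geq1$, acts trivially on the finite set $\{0,1\}^n$. Thus all the strings $\xi_{k+2qj}$ begin with the same word $1^{n-1}0$, and $\mu=n$ on $k+2q\Z$.
\end{proof}

\section{The subshift}\label{S: subshift}

The following standard argument passes from permutations of $\Z$ to a full group.

\begin{prop}\label{P: extension}
Let $u$ be a non-periodic Toeplitz sequence over a finite alphabet $\A$, and let $X\subset\A^\Z$ be the closure of its orbit under the shift $\varphi$.
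\begin{itemize}
\item[(i)] $(X,\varphi)$ is a minimal subshift.
\item[(ii)] Let $S$ be a set of permutations of $\Z$ with trivial square. Suppose that for each $s\in S$ there is a map $n_s:\A\to\Z$ such that $s(k)=k+n_s(u(k))$ for all $k$. Then the group generated by $S$ embeds in $[[\varphi]]$.
\end{itemize}
\end{prop}

\begin{proof}
The points $u_k=\varphi^k(u)$ are dense in $X$, and they are pairwise distinct because $u$ is not periodic.

(i). Taking a common multiple of the periods of its positions, we see that each finite block of $u$ repeats along a two-sided arithmetic progression. So it occurs in every sufficiently long block of $u$, and therefore in every $x\in X$. Hence $u$ lies in the orbit closure of every $x\in X$, which proves minimality. The repetition of blocks also shows that no $u_k$ is isolated, so $X$ is a Cantor set.

(ii). For $s\in S$ define a continuous map $\bar s:X\to X$ by $\bar s(x)=\varphi^{n_s(x(0))}(x)$. Since $u_k(0)=u(k)$, we have
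\[\bar s(u_k)=u_{s(k)}\qquad\text{for all }k\in\Z.\]
As the $u_k$ are distinct and dense, a product $\bar s_1\cdots\bar s_r$ is the identity of $X$ if and only if $s_1\cdots s_r$ is the identity of $\Z$. In particular $\bar s^2$ is the identity, so $\bar s\in[[\varphi]]$. The same equivalence shows that $s\mapsto\bar s$ extends to an injective homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\mu:\Z\to\N_+$ is onto, since $1^{n-1}000\cdots\in E$ for every $n\geq 1$. So the uncountably many functions $f:\N_+\to\{0,1\}$ give pairwise distinct sequences $f\circ\mu$. Only countably many binary sequences are periodic, so we can fix $f$ such that $f\circ\mu$ is not periodic. Set
\begin{equation}\label{E: u}
u(k)=\bigl(k\bmod 2,\ \omega(\mu(k)),\ f(\mu(k))\bigr).
\end{equation}
This is a non-periodic sequence over a finite alphabet, and it is Toeplitz by Lemma \ref{L: Toeplitz}. By \eqref{E: action}, for each of the four generators $s$ of $G_\omega$, the integer $s(k)-k$ is a function of $u(k)$. Proposition \ref{P: extension} now gives the theorem.
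\end{proof}

\begin{remark}
The third coordinate in \eqref{E: u} plays no part in the action. When $\omega$ is eventually constant, the first two coordinates are periodic, so a subshift read from the labelled line alone would be finite. The third coordinate is what makes a separate treatment of this case unnecessary.
\end{remark}

\section{Commutator subgroups and the Liouville property}\label{S: Liouville}

The construction also yields the second embedding theorem of \cite{MB15}. We follow the strategy of that paper, which is to bound the complexity and then double the system.

\begin{thm}[Matte Bon \cite{MB15}]\label{T: Liouville}
For every $\omega$ there is a minimal subshift $(Y,\psi)$ such that $G_\omega$ embeds in the commutator subgroup $[[\psi]]'$. Moreover $(Y,\psi)$ can be chosen so that the finitely generated simple group $[[\psi]]'$ has the Liouville property, that is, all its finitely supported symmetric random walks have trivial Poisson boundary.
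\end{thm}

Write $\rho_X(L)$ for the number of blocks of length $L$ that occur in a subshift $X$. In this section we use two published results.
\begin{itemize}
\item[(A)] The commutator subgroup of the topological full group of a minimal subshift is simple and finitely generated \cite[Theorems 4.9 and 5.4]{Mat}.
\item[(B)] If a subshift $(Y,\psi)$ has no isolated periodic point and $\rho_Y(L)=o(L^2/\log^2L)$, then the Poisson boundary of any finitely supported symmetric probability measure on $[[\psi]]$ is trivial \cite[Theorem 1.2]{MB14}.
\end{itemize}

\begin{lemma}\label{L: complexity}
The orbit closure $X$ of the sequence \eqref{E: u} satisfies $\rho_X(L)\leq144L$ for all $L\geq 1$.
\end{lemma}

\begin{proof}
Choose $n\geq1$ with $L\leq2^{n+1}\leq4L$. By Lemma \ref{L: line}, the group $\langle a,t\rangle$ is transitive on $\{0,1\}^n$. On this set $a$ has no fixed point, and $t$ fixes exactly $1^n$ and $1^{n-1}0$. So the graph of this action is a path on $2^n$ vertices with a loop at each end. As $k$ increases, the prefix of length $n$ of $\xi_k$ runs back and forth along this path, pausing for one step at each end. It therefore has period $2^{n+1}$, and it equals $1^n$ on exactly two residue classes modulo $2^{n+1}$.

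Outside these two classes the prefix determines $\mu(k)$, so $u(k)$ depends only on $k$ modulo $2^{n+1}$. A block of $u$ of length $L$ meets each class at most once. Hence it is determined by its starting position modulo $2^{n+1}$ and by at most two pairs $(\omega(\mu(k)),f(\mu(k)))$, each with at most $6$ possible values. This gives $\rho_X(L)\leq36\cdot2^{n+1}\leq144L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: Liouville}]
Define $v(2k+i)=(u(k),i)$ for $k\in\Z$ and $i\in\{0,1\}$. This is again a non-periodic Toeplitz sequence. Let $(Y,\psi)$ be its orbit closure. A block of $v$ of length $L$ is determined by the parity of its starting position and a block of $u$ of length $L$, so $\rho_Y(L)\leq 2\rho_X(L)\leq288L$.

Let $\tau$ exchange $2k$ and $2k+1$ for every $k$. For each of the four generators $s$ of $G_\omega$, put $s_0(2k)=2s(k)$ and $s_0(2k+1)=2k+1$. These five permutations satisfy the hypothesis of Proposition \ref{P: extension}(ii) with respect to $v$, so the group $H$ that they generate embeds in $[[\psi]]$.

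The group $G_\omega$ acts faithfully on $\Z$ by $g\cdot(2k+i)=2g(k)+i$. In this action the generator $s$ acts as $s_0\tau s_0\tau$, which is a commutator in $H$. Thus $G_\omega$ embeds in $H'$, and hence in $[[\psi]]'$. The latter group is finitely generated and simple by (A), and it has the Liouville property by (B).
\end{proof}

\end{document}
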